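\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf The shortest time in which stirring can mix a diffusing scalar}\\[1.5em]
{\bf Abstract:} We determine the asymptotics of the optimal stirring problem with diffusion. On the two-dimensional torus, the least time in which an incompressible flow with root mean square velocity gradient $\Gamma$ can completely mix a scalar of diffusivity $\kappa$ is $(2/\Gamma+o(1))\log\frac1\kappa$. The lower bound follows from an entropy inequality that holds for all time-dependent flows, all diffusivities and all dimensions. The upper bound is realized by laminated flows, which turn almost all of their strain into stretching. We obtain the corresponding result in every even dimension and, under a pointwise bound on the strain, the exact asymptotics of the optimal $L^2$ dissipation times in the plane.
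\end{flushleft}

\section{Introduction}

A stirred fluid mixes much faster than a fluid at rest, but stirring costs power. The optimal stirring problem asks how fast one can mix on a given budget, and which flows achieve this. It was formulated by Lin, Thiffeault and Doering \cite{LTD} for pure transport, and studied with diffusion by Miles and Doering \cite{MD}. The model is the equation
\begin{equation}\label{ad}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta
\end{equation}
on the torus $\T^d=\R^d/\Z^d$. Throughout, a \emph{flow} is a divergence-free velocity field $u$ that is smooth in space and piecewise smooth in time. None of our estimates depends on this smoothness quantitatively. The budget is the mean enstrophy over the duration $t$ of the process,
\begin{equation}\label{budget}
\frac1t\int_0^t\|\nabla u\|_{L^2}^2\dd s\le\Gamma^2,
\end{equation}
which is proportional to the power lost to viscosity.

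The order of magnitude of the optimal time is known. Building on the bounds for pure transport in \cite{CDL,Seis13,IKX}, Seis \cite{Seis} proved that flows with gradient bounded in $L^p$, $p>1$, need a time of order $\log\frac1\kappa$ to dissipate a smooth datum; see also \cite{BN}. This order is attained by solutions of the stochastic Navier--Stokes equations \cite{BBPS}, by a time-periodic Lipschitz flow \cite{ELM}, and by randomly shifted shears \cite{CIS}. The constants in the lower bounds come from maximal function estimates, and those in the upper bounds from Harris' theorem or from cone conditions. They are unrelated, so these results do not say how close any given flow is to the optimum. The optimization problem itself has been explored numerically and in shell models, most recently in \cite{GWSD}.

In this paper we compute the optimal time to leading order. Let $p_t(x,\cdot)$ be the solution of \eqref{ad} with initial datum $\delta_x$. We measure the distance from complete mixing by
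\[
\cE(t)=\iint p_t\log p_t\dd x\dd y,\qquad \cV(t)=\iint(p_t-1)^2\dd x\dd y .
\]
The first quantity is the mutual information between the initial and the current position of a uniformly distributed tracer. The second is the expected variance of a scalar that starts as white noise. Equivalently, it is the squared Hilbert--Schmidt norm of the solution operator on mean-zero functions. Both are nonincreasing in time, and
\begin{equation}\label{EV}
0\le\cE(t)\le\log(1+\cV(t)),\qquad \|\theta(t)\|_{L^2}^2\le\cV(t)\|\theta_0\|_{L^2}^2
\end{equation}
for every mean-zero datum $\theta_0$. Our first result limits the speed at which any flow can destroy information.

\begin{theorem}\label{T1}
For every flow on $\T^d$, every $\kappa>0$ and every $t>0$,
\[
\cE(t)\ge\frac d2\log\frac1{4\pi e\kappa t}-\left(\frac d8\;t\int_0^t\|\nabla u\|_{L^2}^2\dd s\right)^{1/2}.
\]
\end{theorem}

The first term is the value for the heat equation in free space. The effect of stirring is confined to the second term, which does not involve $\kappa$. Our main result shows that its constant cannot be improved. Given $\delta>0$, let $T_\cE(\kappa)$ be the infimum of all times $t$ for which some flow satisfies \eqref{budget} and $\cE(t)\le\delta$. Define $T_\cV(\kappa)$ in the same way.

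\begin{theorem}\label{T2}
Let $d$ be even and $\Gamma,\delta>0$. Then
\[
\lim_{\kappa\to0}\frac{T_\cE(\kappa)}{\log\frac1\kappa}=\lim_{\kappa\to0}\frac{T_\cV(\kappa)}{\log\frac1\kappa}=\frac{\sqrt{2d}}{\Gamma}.
\]
Moreover, if $t=\tau\log\frac1\kappa$ with $\tau>0$ fixed, then the infima of $\cE(t)$ and of $\log(1+\cV(t))$ over all flows satisfying \eqref{budget} both equal
\[
\Big(\frac d2-\sqrt{\frac d8}\,\Gamma\tau\Big)_+\log\frac1\kappa+o\Big(\log\frac1\kappa\Big).
\]
\end{theorem}

Let us explain the constant for $d=2$. We write $S=\frac12(\nabla u+\nabla u^T)$ for the rate of strain, $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the operator norm of a matrix. Incompressibility and periodicity give
\begin{equation}\label{korn}
\|\nabla u\|_{L^2}^2=2\int|S|^2\dd x,\qquad\text{and}\qquad |S|^2=2\|S\|^2\ \text{ if }d=2 .
\end{equation}
The budget thus pays for a uniform stretching rate $\sigma=\Gamma/2$. At that rate, a blob of area $\kappa$ becomes a filament of width $\sqrt\kappa$ and area $\kappa e^{\sigma t}$, which can fill the torus at time $\sigma^{-1}\log\frac1\kappa$. Theorem \ref{T2} says that this idealized picture gives the exact optimum.

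There are reasons to doubt each half of this statement. On the one hand, a flow may vary on the diffusive scale and cut filaments instead of stretching them. Lyapunov exponents do not see this effect, and cutting can be efficient: it underlies the recent counterexample \cite{BRC} to Bressan's mixing conjecture, which concerns an $L^1$ budget. Theorem \ref{T1} shows that under an $L^2$ budget it does not help to mix completely. On the other hand, a periodic flow has no mean strain and carries as much vorticity as strain, which tends to turn filaments away from the stretching direction. Our construction shows that the resulting loss can be made arbitrarily small.

The flows that we construct have pointwise bounded strain. They therefore also determine the best constant in the logarithmic bound on $L^2$ dissipation of \cite{Seis}, for $p=\infty$ and with the budget measured by the strain.

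\begin{theorem}\label{T3}
Let $\sigma>0$ and $\delta\in(0,1)$, and consider flows on $\T^2$ with $\|S\|\le\sigma$ everywhere.
\begin{enumerate}
\item[(i)] For a fixed mean-zero datum $0\ne\theta_0\in H^1$, the infimum of the times at which such a flow achieves $\|\theta(t)\|_{L^2}\le\delta\|\theta_0\|_{L^2}$ is $\big(\frac1{2\sigma}+o(1)\big)\log\frac1\kappa$.
\item[(ii)] The infimum of the times at which such a flow achieves this for all mean-zero $\theta_0\in L^2$ at once is $\big(\frac1\sigma+o(1)\big)\log\frac1\kappa$.
\end{enumerate}
\end{theorem}

Some questions remain open. In odd dimensions Theorem \ref{T1} gives the same lower bound on $T_\cE$ and $T_\cV$, but we do not know whether it is attained. We also do not know whether the lower bounds in Theorem \ref{T3} persist under the weaker constraint \eqref{budget} with $\Gamma=2\sigma$. Finally, our results concern the time needed to mix. They say nothing about the decay rate as $t\to\infty$ at fixed $\kappa$, which can be superexponential \cite{Rowan}.

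The proof of Theorem \ref{T1} is short. For $u=0$ it reduces to the concavity of the entropy power, due to Costa \cite{Costa}, in Villani's version \cite{Villani} of the Bakry--\'Emery computation \cite{BE}. We absorb the strain by completing a square, much as the Ricci tensor is absorbed in Perelman's entropy formula \cite{Perelman}. The theorem can be read as a counterpart at positive diffusivity of Ruelle's inequality \cite{Ruelle}, which was extended to time-periodic Sobolev flows in \cite{BCJ}. A comparison with the heat equation in the opposite direction, on $\R^d$, is proved in \cite{HRR}.

For the upper bounds we iterate a lamination, of the kind used for twinning in crystals \cite{BJ} and in convex integration under a volume constraint \cite{MS}. We then randomize the resulting flow and study the separation of two tracers. This approach to mixing goes back to \cite{DKK,BBPS,BCG}, where a Lyapunov function $|r|^{-a}$ with small $a$ is used. To keep the sharp constant we need $a$ close to $1$, and a pointwise bound on the density of the separation.

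\section{Proofs}

We begin with a differential inequality for the entropy.

\begin{lemma}\label{L1}
Let $\rho$ be a smooth positive solution of \eqref{ad} of mass one, and let $H=-\int\rho\log\rho\dd x$. Then
\[
H''+\frac2d(H')^2\le\frac12\int\rho|S|^2\dd x .
\]
\end{lemma}

\begin{proof}
Put $\ell=\log\rho$ and $I=\int\rho|\nabla\ell|^2\dd x=-\int\rho\Delta\ell\dd x$. Since $u$ is divergence-free, $H'=\kappa I$. The diffusion contributes $-2\kappa\int\rho|\nabla^2\ell|^2$ to $I'$, by the classical identity for the heat equation \cite{Villani}. Under transport alone, $\rho$ is constant along trajectories and $\nabla\ell$ has material derivative $-\nabla u^T\nabla\ell$. Hence
\[
I'=-2\kappa\int\rho|\nabla^2\ell|^2\dd x-2\int\rho\,\partial_iu_j\,\partial_i\ell\,\partial_j\ell\dd x .
\]
In the last integral we write $\rho\,\partial_j\ell=\partial_j\rho$ and integrate by parts. Because $\partial_j\partial_iu_j=0$, it equals $-\int\rho\,S:\nabla^2\ell\dd x$. Therefore
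\[
H''=\frac12\int\rho|S|^2\dd x-2\int\rho\,\Big|\kappa\nabla^2\ell-\frac12S\Big|^2\dd x .
\]
As $S$ is trace-free, the matrix in the last term has trace $\kappa\Delta\ell$. By the Cauchy--Schwarz inequality, the last integral is at least $\frac1d\big(\kappa\int\rho\Delta\ell\big)^2=\frac1d(H')^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $x$ and apply Lemma \ref{L1} to $\rho=p_s(x,\cdot)$. With $z=\frac2dH'$ and $q_x=\frac1d\int\rho|S|^2\dd y$, it reads $z'+z^2\le q_x$. For $s_0>0$, the function $w=\big(z-\frac1{s-s_0}\big)_+$ on $(s_0,t]$ vanishes near $s_0$. Where it is positive,
\[
w'\le q_x-z^2+\frac1{(s-s_0)^2}\le q_x-w^2 .
\]
Thus $\int_{s_0}^tw^2\le\int_0^tq_x$. Letting $s_0\to0$, we get $\int_0^t(z-\frac1s)_+^2\dd s\le\int_0^tq_x\dd s$. Since $z-\frac1s$ is the derivative of $\frac2dH-\log s$, it follows that
\[
\frac2dH(t)-\log t\le\limsup_{s\to0}\Big(\frac2dH(s)-\log s\Big)+\Big(t\int_0^tq_x\dd s\Big)^{1/2}.
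\]

The tracer started at $x$, lifted to $\R^d$, has mean square displacement at most $(\sqrt{2d\kappa s}+s\sup|u|)^2=2d\kappa s(1+o(1))$. Gaussians maximize the entropy at given second moment, and projecting to the torus does not increase the entropy. The upper limit is therefore at most $\log(4\pi e\kappa)$.

We finally average over $x$. The average of $H(t)$ is $-\cE(t)$. Since $\int p_s(x,y)\dd x=1$, the average of $q_x$ is $\frac1{2d}\|\nabla u\|_{L^2}^2$ by \eqref{korn}. Concavity of the square root gives the result.
\end{proof}

From now on we work in the plane. The next lemma provides a flow that stretches almost every small blob at almost the largest rate allowed by its strain.

\begin{lemma}\label{L2}
For every $L\ge1$ and $\eta\in(0,1)$ there is a smooth flow on $\T^2\times[0,L]$ with $\|S\|\le1+\eta$ whose flow map $\Psi$ at time $L$ satisfies $\|D\Psi\|\ge\frac12e^L$ outside a set of measure at most $\eta$.
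\end{lemma}

\begin{proof}
\emph{Step 1. Twins.} Let
\[
A(s)=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad N(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},
\]
and let $F_\pm=A(\frac12\log\cosh2s)\,N(\pm\tanh2s)$. A computation gives
\[
F_\pm^TF_\pm=\begin{pmatrix}\cosh2s&\pm\sinh2s\\ \pm\sinh2s&\cosh2s\end{pmatrix}=K_\pm^TA(2s)K_\pm,
\]
where $K_\pm$ is the rotation by $\mp\pi/4$. Hence
\begin{equation}\label{twin}
F_\pm=O_\pm(s)A(s)K_\pm
\end{equation}
with rotations $O_\pm(s)$ that depend smoothly on $s$. So a weaker pure strain, combined with a shear of either sign, is a pure strain of size $s$ along fixed material axes.

To iterate this, we define on $[0,L]$
\[
s_0(t)=t,\qquad s_{j+1}=\tfrac12\log\cosh2s_j,\qquad b_j=\tanh2s_j .
\]
These functions vanish at $t=0$, and
\begin{equation}\label{der}
\dot s_{j+1}=\dot s_j\tanh2s_j,\qquad \dot b_j\,e^{2s_{j+1}}=\frac{2\dot s_j}{\cosh2s_j}.
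\end{equation}
With $\vartheta=\tanh2L<1$, induction gives $0\le\dot s_j\le\vartheta^j$ and $0\le s_j\le L\vartheta^j$.

\emph{Step 2. Lamination.} Fix an integer $J\geq1$ and put $\eta'=\eta/(2J)$. For $j=J,J-1,\dots,0$ we construct maps $\Phi^j_t=A(s_J(t))\Psi^j_t$ of $\R^2$, where $\Psi^j_t$ is the lift of a smooth area-preserving isotopy of $\T^2$ starting at the identity. Writing $G^j=\partial_tD\Phi^j_t(D\Phi^j_t)^{-1}$ for the velocity gradient along trajectories, we require the following.
\begin{enumerate}
\item[(a)] $\|\operatorname{sym}G^j\|\le1+(J-j)\eta'$ and $\|G^j\|\le1+2\sum_{i=j}^{J-1}\vartheta^i+(J-j)\eta'$.
\item[(b)] There are finitely many disjoint open subsets $U$ of $(0,1)^2$, of total measure at least $1-(J-j)\eta'$, on each of which
\[
D\Phi^j_t=O_U(t)A(s_j(t))Q_U .
\]
Here $O_U(t)$ and $Q_U$ are rotations that are constant on $U$, and $Q_U$ does not depend on time.
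\end{enumerate}
For $j=J$ we take $\Psi^J_t=\mathrm{id}$.

Suppose that $\Phi^{j+1}$ is given. Choose a smooth $1$-periodic function $h$ with $|h''|\le1$ such that $h''=\pm1$ on open sets $I_\pm$, which together fill all but $\eta'/3$ of each period. In each set $U$ of level $j+1$, choose an open set $U'\Subset U$ with $|U'|\ge(1-\eta'/3)|U|$, and a cut-off $\chi\in C_c^\infty(U;[0,1])$ that equals one near $\overline{U'}$. In the coordinates $z=Q_Ux$, and for small $\eps>0$, let
\[
v=(\partial_2,-\partial_1)\big(\eps^2\chi\,h(z_2/\eps)\big).
\]
Then $v=O(\eps)$ and
\[
\nabla_zv=\lambda\begin{pmatrix}0&1\\0&0\end{pmatrix}+O(\eps),\qquad\lambda=\chi\,h''(z_2/\eps)\in[-1,1].
\]
Let $\psi_b$ be the flow of these vector fields at time $b$, extended by the identity outside the sets $U$ and then periodically. We set $\Phi^j_t=\Phi^{j+1}_t\circ\psi_{b_j(t)}$.

Outside the sets $U$ nothing has changed. Each $U$ is invariant under $\psi_b$, and on it
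\begin{align*}
G^{j+1}&=\dot O_UO_U^T+\dot s_{j+1}\,O_U\operatorname{diag}(1,-1)\,O_U^T,\\
G^j&=G^{j+1}+\dot b_j\,O_UA(s_{j+1})\,\nabla_zv\,A(-s_{j+1})O_U^T,
\end{align*}
with $\nabla_zv$ evaluated along the trajectory. By \eqref{der}, the added term has norm at most $2\vartheta^j+O(\eps)$, and
\[
O_U^T(\operatorname{sym}G^j)O_U=\dot s_j\begin{pmatrix}\tanh2s_j&\lambda/\cosh2s_j\\ \lambda/\cosh2s_j&-\tanh2s_j\end{pmatrix}+O(\eps).
\]
Since $\tanh^2+\cosh^{-2}=1$, the displayed matrix has operator norm at most one. This proves (a) for small $\eps$.

Because $0\le b_j\le1$ and $v=O(\eps)$, trajectories that start in $U'$ remain in the interior of $\{\chi=1\}$ when $\eps$ is small. There $v=(\eps h'(z_2/\eps),0)$. On the sets $U_\pm=U'\cap\{z_2/\eps\in I_\pm\}$ we thus have
\[
D\Phi^j_t=O_UA(s_{j+1})N(\pm b_j)Q_U=O_UO_\pm(s_j)\,A(s_j)\,K_\pm Q_U
\]
by \eqref{twin}. For small $\eps$ we also have $|U_+\cup U_-|\ge(1-\eta')|U|$. This proves (b).

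\emph{Step 3. Removing the mean strain.} The isotopy $\Psi^0_t=A(-s_J)\Phi^0_t$ lives on the torus. Its velocity gradient along trajectories is
\[
A(-s_J)\,G^0A(s_J)-\dot s_J\operatorname{diag}(1,-1).
\]
By (a), $\|G^0\|\le2+2/(1-\vartheta)$, whatever $J$ is. Since $s_J$ and $\dot s_J$ tend to zero uniformly, we may choose $J$ so large that this gradient differs from $G^0$ by at most $\eta/2$, and that $e^{s_J}\le2$. Then the strain is at most $1+\eta$, and $\|D\Psi^0_L\|\ge e^{-s_J(L)}e^L\ge\frac12e^L$ on the sets of level $0$.
\end{proof}

Stretching alone does not mix, so we add randomness. Let $\Phi$ be a random area-preserving diffeomorphism of $\T^2$ whose law is invariant under conjugation by translations. Its \emph{two-point operator}
\[
Pg(r)=\E\,g\big(\Phi(x+r)-\Phi(x)\big),\qquad r\in\T^2,
\]
does not depend on $x$. The adjoint of $P$ in $L^2(\T^2)$ is the two-point operator of $\Phi^{-1}$. Both are Markov operators, so they preserve integrals and are contractions on every $L^p$. If independent maps are applied in succession, the two-point operator of the composition is the product $P_1P_2\cdots$. We write $|r|$ for the distance from $r$ to $0$ in $\T^2$.

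Diffusion enters through the following perturbation. Given a flow on a time interval and a continuous path $W$ that starts at $0$, we denote by $\Phi^W$ the map that sends $x$ to the endpoint of the solution of
\begin{equation}\label{sde}
X_t=x+\int_0^tu(X_s,s)\dd s+W_t .
\end{equation}
It is an area-preserving diffeomorphism. For the moment, $W$ is deterministic.

Let $v_1,\dots,v_6$ be the vector fields $k^\perp\cos(2\pi k\cdot x)$ and $k^\perp\sin(2\pi k\cdot x)$ for $k=(1,0),(0,1),(1,1)$. A \emph{shuffle} is the steady flow $\sum\xi_iv_i$, run for unit time, where $\xi$ is uniformly distributed in the ball of radius $\eps_0$ in $\R^6$. Its law is translation invariant.

\begin{lemma}\label{L3}
There are absolute constants $\eps_0,c_1,C_1>0$ such that a shuffle has $\|S\|\le1$ and the following holds. If $\sup|W|\le\eps_0$, then the two-point operator $R$ of $\Phi^W$ has a kernel $q$ with
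\begin{equation}\label{kernel}
\frac{c_1}{|r|^2}\,\mathbf 1_{\{|r'-r|\le c_1|r|\}}\le q(r,r')\le\frac{C_1}{|r|^2}\,\mathbf 1_{\{|r'-r|\le|r|/4\}},
\end{equation}
and $\|Rg\|_{L^2}\le(1-c_1)\|g\|_{L^2}$ for all mean-zero $g$.
\end{lemma}

\begin{proof}
Fix $x$ and $0\ne r\in[-\frac12,\frac12]^2$. Using lifts to the plane, let
\[
Z(\xi)=\frac{\Phi^W(x+r)-\Phi^W(x)-r}{|r|},\qquad M\xi=\sum_i\xi_i\frac{v_i(x+r)-v_i(x)}{|r|}.
\]
Then $Z(0)=0$. Differentiating \eqref{sde} and applying Gronwall's lemma gives $\nabla_x\partial_{\xi_i}\Phi^W=\nabla v_i+O(\eps_0)$ uniformly. Integrating along the segment from $x$ to $x+r$, we find $DZ=M+O(\eps_0)$. Furthermore,
\[
MM^T=\sum_k\frac{4\sin^2(\pi k\cdot r)}{|r|^2}\,k^\perp\otimes k^\perp .
\]
Each of the three numbers $\operatorname{dist}(k\cdot r,\Z)$ is at most the sum of the other two, and the largest is at least $|r|/\sqrt2$. So two of them are at least $|r|/3$, and the eigenvalues of $MM^T$ lie between positive absolute constants.

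Let $\Pi$ be the orthogonal projection onto $\ker M$. For small $\eps_0$, the map $\xi\mapsto(Z(\xi),\Pi\xi)$ is a small Lipschitz perturbation of the isomorphism $(M,\Pi)$. It is therefore bi-Lipschitz on the ball with absolute constants, and its image contains a ball about the origin of radius comparable to $\eps_0$. We fix such an $\eps_0$, so small that also $|Z|\le\frac14$ and $\|S\|\le1$. The random variable $Z$ then has a density that is bounded above, and bounded below near $0$. This is \eqref{kernel}.

For the spectral gap, we start from
\[
\|g\|_{L^2}^2-\|Rg\|_{L^2}^2=\int\omega(r)\dd r,\qquad\omega(r)=\int q(r,r')\,|g(r')-Rg(r)|^2\dd r' .
\]
For $\bar r\neq0$, let $D$ be the disc with centre $\bar r$ and radius $c_1|\bar r|/2$, and let $D'$ be the concentric disc of half that radius. For $r\in D'$, the lower bound in \eqref{kernel} applies to all $r'\in D$. Integrating over $r\in D'$ yields
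\[
\int_D|g-g_D|^2\lesssim\int_{D'}\omega ,
\]
where $g_D$ is the mean of $g$ over $D$ and the implicit constants are absolute.

The sets $A_j=\{2^{-j-2}<|r|<2^{-j}\}$, $j\ge0$, are connected and cover $\T^2\setminus\{0\}$. Each is covered by a bounded number of discs $D'$ centred in it. If two of these intersect, the corresponding discs $D$ overlap in a set of area $\gtrsim4^{-j}$. Chaining, we obtain numbers $m_j$ with
\[
\int_{A_j}|g-m_j|^2\lesssim\omega_j,
\]
where $\omega_j$ is the integral of $\omega$ over the union of these discs $D'$. In particular, $\sum_j\omega_j\lesssim\int\omega$. Since $|A_j\cap A_{j+1}|\gtrsim4^{-j}$, we also have $4^{-j}|m_{j+1}-m_j|^2\lesssim\omega_j+\omega_{j+1}$. Now
\[
2^{-j}|m_j-m_0|\le\sum_{i<j}2^{-(j-i)}\,2^{-i}|m_{i+1}-m_i|,
\]
so Young's inequality gives $\sum_j4^{-j}|m_j-m_0|^2\lesssim\int\omega$. Altogether $\|g-m_0\|_{L^2}^2\lesssim\int\omega$. For mean-zero $g$, the left-hand side is at least $\|g\|_{L^2}^2$. The claim follows after decreasing $c_1$.
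\end{proof}

We can now define our stirring protocol. Fix a large number $L$. A \emph{stretch} is the flow of Lemma \ref{L2} with $\eta=e^{-L}$, translated in space by a uniformly distributed vector. The protocol repeats the cycle
\begin{center}
pause, shuffle, stretch, shuffle,
\end{center}
where a pause means that $u=0$ for unit time, and all random choices are independent. It does not depend on $\kappa$, and it satisfies $\|S\|\le1+e^{-L}$. At time
\[
t_n=n(L+3)+1
\]
it has completed $n$ cycles and one further pause. We set
\[
a=1-\frac1L,\qquad\phi(r)=|r|^{-a},
\]
and note that $\phi\in L^2(\T^2)$.

\begin{lemma}\label{L4}
There is an absolute constant $C_0$, and there are $\eps_1,\beta>0$ depending only on $L$, with the following property. Suppose that during each shuffle and stretch of a cycle, $W$ stays within $\eps_1$ of its value at the start of that step. Let $B$ be the two-point operator of the cycle, or its adjoint, and let $\mu=C_0Le^{-L}$. Then for every probability density $g$ and every $\alpha\ge0$,
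\begin{equation}\label{super}
g\le\alpha\phi+\beta\quad\Longrightarrow\quad Bg\le\mu\alpha\phi+\beta .
\end{equation}
Moreover, $\|Bg\|_{L^2}\le(1-c_1)\|g\|_{L^2}$ for all mean-zero $g$.
\end{lemma}

\begin{proof}
We take $\eps_1\le\eps_0$. During a pause $\Phi^W$ is a translation, which does not change separations. So $B=RPR'$, where $R$ and $R'$ come from shuffles and $P$ from a stretch, or all three are adjoints of such operators. The $L^2$ estimate follows from Lemma \ref{L3}. In either case, \eqref{kernel} shows that the kernels of $R$ and $R'$ are bounded by
\begin{equation}\label{kernel2}
\frac{C_2}{|r|^2}\,\mathbf 1_{\{|r|/2\le|r'|\le2|r|\}}
\end{equation}
with an absolute constant $C_2$. In particular, $R'\phi\le2\phi$.

Let $\Psi$ be the map from Lemma \ref{L2}, or its inverse if we are dealing with the adjoint. A matrix in $SL_2(\R)$ has the same norm as its inverse, so in both cases $\|D\Psi\|\ge1$ everywhere and $\|D\Psi\|\ge\frac12e^L$ outside a set of measure at most $e^{-L}$. Since $e^{-aL}=e^{1-L}$,
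\begin{equation}\label{moment}
\int\|D\Psi\|^{-a}\dd x\le7e^{-L}.
\end{equation}
As $\sup|W|\to0$, the perturbed flow map and its inverse converge in $C^1$ to the unperturbed ones. Hence, if $\eps_1$ and $r_0>0$ are small enough depending on $L$, the perturbed map sends $x$ and $x+r'$ to points at distance at least $\frac12|D\Psi(x)r'|$ whenever $|r'|\le2r_0$. Averaging over the translation, we get
\[
P\phi(r')\le2\int|D\Psi(x)r'|^{-a}\dd x\qquad\text{for }|r'|\le2r_0 .
\]
For any matrix $F$ there is a unit vector $e$ with $|Fr'|\ge\|F\|\,|e\cdot r'|$ for all $r'$. Also,
\[
\int_{|r'|\le2|r|}|e\cdot r'|^{-a}\dd r'\le\frac{16}{1-a}|r|^{2-a}=16L\,|r|^{2-a}.
\]
Together with \eqref{kernel2} and \eqref{moment}, this gives $B\phi\le C_0Le^{-L}\phi$ on $\{|r|<r_0\}$. As $B1=1$, the conclusion of \eqref{super} holds on this set for any $\beta$.

On $\{|r|\ge r_0\}$, \eqref{kernel2} gives $Bg\le C_2r_0^{-2}\|PR'g\|_{L^1}=C_2r_0^{-2}$. It remains to take $\beta=C_2r_0^{-2}$.
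\end{proof}

We assume that $L$ is so large that $\mu<1$, and let $m=m(\kappa)$ be the least integer with $\mu^m\le\kappa^{1-a/2}$.

\begin{lemma}\label{L5}
There is a constant $C$ depending only on $L$ such that, for all sufficiently small $\kappa$ and all integers $0\le n,k\le1/\kappa$, the protocol satisfies
\begin{align}
\E\,\cV(t_n)&\le C(1+\mu^n/\kappa),\label{A}\\
\E\,\cV(t_{2m+k})&\le C(1-c_1)^k+\kappa,\label{B}\\
\E\,\|\theta(t_{m+k})\|_{L^2}^2&\le\big(C(1-c_1)^k+\kappa\big)\|\theta_0\|_{L^2}^2,\label{C}
\end{align}
the last for every mean-zero $\theta_0\in L^2$.
\end{lemma}

\begin{proof}
Let $W$ be $\sqrt{2\kappa}$ times a Brownian motion, independent of the protocol. Let $\Phi^W$ be the map \eqref{sde} from time $1$ to time $t_n-1$, and $U^Wg=g\circ(\Phi^W)^{-1}$. The first and the last unit of time are pauses, so the solution operator of \eqref{ad} at time $t_n$ is
\[
\E_W\big[e^{\kappa\Delta}U^We^{\kappa\Delta}\big].
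\]
Let $f$ be the convolution kernel of $e^{2\kappa\Delta}$ on $\T^2$. The squared Hilbert--Schmidt norm is convex, and hence
\begin{equation}\label{HS}
1+\cV(t_n)\le\E_W\iint f(x-y)\,f\big(\Phi^W(x)-\Phi^W(y)\big)\dd x\dd y .
\end{equation}
The Gaussian form of $f$ gives
\begin{equation}\label{f}
f\le C/\kappa,\qquad f\le C\kappa^{-1+a/2}\phi,\qquad\int f\phi\le C\kappa^{-a/2}.
\end{equation}

Call $W$ good if it satisfies the hypothesis of Lemma \ref{L4} in each of the $n$ cycles. For $n\le2/\kappa$, this fails with probability at most $Cne^{-1/(C\kappa)}$, which is less than $\kappa^3$ for small $\kappa$. By \eqref{f}, such paths contribute at most $\kappa$ to \eqref{HS}.

Now fix a good $W$ and average over the protocol. The double integral in \eqref{HS} becomes $\langle f,B_1\cdots B_nf\rangle$, where the $B_i$ are operators as in Lemma \ref{L4}. By \eqref{super} and \eqref{f}, applying any $j$ of these operators or their adjoints to $f$ gives a probability density bounded by
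\begin{equation}\label{density}
C\kappa^{-1+a/2}\mu^j\phi+\beta .
\end{equation}
Taking $j=n$ and integrating against $f$ proves \eqref{A}.

For $n=2m+k$, let $g_-=B_m^*\cdots B_1^*f$ and $g_+=B_{n-m+1}\cdots B_nf$. By \eqref{density} and the choice of $m$, both are bounded by $C\phi+\beta$. So they are bounded in $L^2$, uniformly in $\kappa$. Therefore
\[
\langle f,B_1\cdots B_nf\rangle-1=\langle g_--1,\,B_{m+1}\cdots B_{m+k}(g_+-1)\rangle\le C(1-c_1)^k,
\]
which proves \eqref{B}.

For \eqref{C}, let $n=m+k$, $\theta_1=e^{\kappa\Delta}\theta_0$ and $\gamma(r)=\int\theta_1(x+r)\theta_1(x)\dd x$. Then $\gamma$ has mean zero and $|\gamma|\le\|\theta_0\|_{L^2}^2$. By convexity,
\[
\|\theta(t_n)\|_{L^2}^2\le\E_W\iint\theta_1(x)\theta_1(y)\,f\big(\Phi^W(x)-\Phi^W(y)\big)\dd x\dd y .
\]
The double integral equals $\|e^{\kappa\Delta}U^W\theta_1\|_{L^2}^2\le\|\theta_0\|_{L^2}^2$, so paths that are not good contribute at most $\kappa\|\theta_0\|_{L^2}^2$. For good $W$, its average over the protocol is
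\[
\langle\gamma,\,B_1\cdots B_k(g_+-1)\rangle\le C(1-c_1)^k\|\theta_0\|_{L^2}^2,
\]
with $g_+$ defined as before.
\end{proof}

It remains to read off the constants. As $L\to\infty$,
\[
\frac{\log(1/\mu)}{L+3}\to1,\qquad1-\frac a2\to\frac12,\qquad1+e^{-L}\to1 .
\]
The flow $\lambda u(x,\lambda t)$ with diffusivity $\kappa$ produces at time $t$ the same solution operator as $u$ with diffusivity $\kappa/\lambda$ at time $\lambda t$. Let $\sigma,\eps,\delta>0$. We choose $L$ large, then $k$ large, and rescale with $\lambda=\sigma/(1+e^{-L})$. Lemma \ref{L5} and monotonicity in time show that, for all small $\kappa$, each of the following is achieved by some realization of the rescaled protocol, which is a flow on $\T^2$ with $\|S\|\le\sigma$:
\begin{align}
\cV(t)&\le C\big(1+\kappa^{-1+(1-\eps)\sigma\tau}\big)&&\text{at }t=\tau\log\tfrac1\kappa,\label{A2}\\
\cV(t)&\le\delta&&\text{at }t=\tfrac{1+\eps}\sigma\log\tfrac1\kappa,\label{B2}\\
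\|\theta(t)\|_{L^2}&\le\delta\|\theta_0\|_{L^2}&&\text{at }t=\tfrac{1+\eps}{2\sigma}\log\tfrac1\kappa .\label{C2}
\end{align}
Here $\tau>0$ and the mean-zero datum $\theta_0$ are fixed in advance, and $C$ is independent of $\kappa$.

\begin{proof}[Proof of Theorem \ref{T2}]
Under \eqref{budget}, Theorem \ref{T1} and \eqref{EV} give
\[
\log(1+\cV(t))\ge\cE(t)\ge\frac d2\log\frac1\kappa-\frac d2\log(4\pi et)-\sqrt{\frac d8}\,\Gamma t .
\]
Together with $\cE\ge0$, this implies all the lower bounds.

For the upper bounds, let $\sigma=\Gamma/\sqrt{2d}$. Run the same planar flow with $\|S\|\le\sigma$ in each factor of $\T^d=(\T^2)^{d/2}$. By \eqref{korn}, the product flow has $\|\nabla u\|_{L^2}^2\le\frac d2\cdot4\sigma^2=\Gamma^2$ at all times. Its kernel is the product of the planar kernels, so $\log(1+\cV)$ is $\frac d2$ times its planar value. Now \eqref{B2} and \eqref{EV} give the upper bounds on $T_\cV$ and $T_\cE$, since $\eps$ and $\delta$ are arbitrary. The second statement follows from \eqref{A2}, because $\frac d2\sigma=\sqrt{d/8}\,\Gamma$.
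\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound in (i) is \eqref{C2}. The one in (ii) follows from \eqref{B2} and \eqref{EV}.

The lower bounds come from the usual comparison with pure transport. Let $\bar\theta$ solve \eqref{ad} with $\kappa=0$ and the same datum as $\theta$. Then $\|\bar\theta\|_{L^2}$ is constant, and energy estimates give
\[
\frac{\mathrm d}{\mathrm ds}\|\theta-\bar\theta\|_{L^2}^2\le\frac\kappa2\|\nabla\bar\theta\|_{L^2}^2,\qquad\|\nabla\bar\theta(s)\|_{L^2}\le e^{\sigma|s-s_0|}\|\nabla\bar\theta(s_0)\|_{L^2}.
\]
If $\|\theta(t)\|_{L^2}\le\delta\|\theta_0\|_{L^2}$, it follows for every $s_0\in[0,t]$ that
\[
(1-\delta)^2\|\bar\theta(s_0)\|_{L^2}^2\le\frac\kappa2\,\|\nabla\bar\theta(s_0)\|_{L^2}^2\int_0^te^{2\sigma|s-s_0|}\dd s .
\]
For (i) we take $s_0=0$ and obtain $t\ge\frac1{2\sigma}\log\frac1\kappa-C$. For (ii) we take $s_0=t/2$ and choose the datum for which $\bar\theta(t/2)=\sin2\pi x_1$. This gives $t\ge\frac1\sigma\log\frac1\kappa-C$. In both cases $C$ depends neither on $\kappa$ nor on the flow.
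\end{proof}

\end{document}
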